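# Momentum dependence of ρ–ω mixing from unitarity and a Euclidean sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ρ–ω mixing through the correlator of the isoscalar and isovector quark currents, which does not depend on the choice of meson fields. At first order in isospin breaking and for a narrow ω, its momentum dependence is obtained in closed form, with the ρ kept as a ππ resonance and no expansion in $1/N_C$. The result contains the measured mixing parameter and one further constant, which $e^+e^-$ and τ data cannot fix. This constant drops out of a differential equation in Euclidean time. The equation gives a way to compute the mixing parameter from lattice two-point functions, and a sum rule that determines the correlator at space-like momenta from one lattice window. For the mixed-isospin part of the muon $g-2$ we find $2.70(65)\times10^{-10}$ with published allowances for the states above 1 GeV, and $2.8(4)\times10^{-10}$ if those states are estimated from flavor SU(3). The best earlier determinations have errors between $0.9\times10^{-10}$ and $1.7\times10^{-10}$.

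## I. Introduction

The mixing of ρ and ω is the most visible isospin-breaking effect in $e^+e^-\to\pi^+\pi^-$. It is also the main source of the mixed-isospin part $a_\mu^{\rm mix}$ of the hadronic vacuum polarization in the muon $g-2$. The data show the mixing near the ω mass, whereas $a_\mu^{\rm mix}$ is governed by small space-like momenta, so the momentum dependence matters.

Following early quark-loop calculations [1], it was shown that the mixing amplitude vanishes at zero momentum in a wide class of models [2]. Chen, Yao and Zheng calculated it at next-to-leading order in $1/N_C$ in resonance chiral theory, and fitted five isospin-breaking parameters to $e^+e^-$ and τ data [3]. Kaon loops were added in Ref. [4]. However, the off-shell amplitude and the direct $\omega\pi\pi$ coupling both change under field redefinitions [5,6]. The correlator of the quark currents does not, but it involves isospin-violating decay constants [5], which have been estimated with QCD sum rules [7].

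More recently the mixing has been treated dispersively in the $2\pi$ and $3\pi$ channels [8–10]. The resulting estimate of strong isospin breaking in $g-2$ is $1.47(1.67)\times10^{-10}$ [11]. Chiral SU(3) and τ data give $3.32(89)\times10^{-10}$ [12], and a complete lattice calculation gives $1.9(1.2)\times10^{-10}$ [13]. The correlator has also been computed at the flavor-symmetric point [14], and its quark-mass part to better than 10% on individual ensembles [15]. The mixing amplitude itself was studied on the lattice in Ref. [16].

In this work we find the general momentum dependence allowed by unitarity and eliminate its one free constant. The form-factor representation from which we start is that of Refs. [8,17], and a special case of our closed form appears in Refs. [9,10]. Combining Euclidean observables to shape a spectral weight is also an existing idea [18]. To our knowledge, the differential equation, the sum rule and the determinations that follow from them are new.

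Section II introduces the correlator, and Sec. III contains the derivations. The numerical consequences are worked out in Sec. IV and summarized in Sec. V.

## II. Description of ρ–ω mixing by quark currents

The light-quark electromagnetic current is $J^1+J^0$, with

$$
J^1_\mu=\tfrac12(\bar u\gamma_\mu u-\bar d\gamma_\mu d),\qquad
J^0_\mu=\tfrac16(\bar u\gamma_\mu u+\bar d\gamma_\mu d)-\tfrac13\bar s\gamma_\mu s .
\tag{1}
$$

We normalize the spectral functions $R_{ab}(s)$ of $\langle J^aJ^b\rangle$ so that the hadronic $R$ ratio is $R_{11}+R_{00}+2R_{10}$. The mixed term $R_{10}$ vanishes in the isospin limit. Its subtracted polarization function and the Euclidean correlators are

$$
\hat\Pi(Q^2)=\frac{Q^2}{12\pi^2}\int ds\,\frac{2R_{10}(s)}{s(s+Q^2)},\qquad
C_{ab}(t)=\frac1{12\pi^2}\int dE\,E^2R_{ab}(E^2)\,e^{-Et}.
\tag{2}
$$

All the observables that we need have the form

$$
A[u]=2\int ds\,K(s)\,u(s)\,R_{10}(s),\qquad
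K(s)=\Big(\frac{\alpha m_\mu}{3\pi}\Big)^2\frac{\hat K(s)}{s^2},
\tag{3}
$$

where $\hat K$ is the standard $g-2$ kernel. In particular,

$$
a_\mu^{\rm mix}=A[1],\qquad
\frac43\alpha^2m_\mu^2\,\frac{\hat\Pi(Q^2)}{Q^2}=A\Big[\frac{s}{(s+Q^2)\hat K}\Big].
\tag{4}
$$

Lattice results are given for the short-distance, intermediate and long-distance windows of Ref. [19]. With $\theta_{t'}(t)=\frac12\big[1+\tanh\frac{t-t'}{0.15\,{\rm fm}}\big]$ and $t'$ in fm, their profiles are

$$
\theta_{\rm SD}=1-\theta_{0.4},\qquad \theta_{\rm int}=\theta_{0.4}-\theta_{1.0},\qquad \theta_{\rm LD}=\theta_{1.0}.
$$

The corresponding weights $u$ are

$$
\Theta_X(E^2)=\frac{E^5}{24\hat K(E^2)}\int_0^\infty dt\,t^4k(t)\,\theta_X(t)\,e^{-Et}.
\tag{5}
$$

The time kernel has the expansion [20]

$$
k(t)=1+\hat t^2\,\frac{120L-169}{600}+\hat t^4\,\frac{210L-401}{9800}+\dots,
\qquad \hat t=m_\mu t,\quad L=\ln\hat t+\gamma_E .
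\tag{6}
$$

The derivations below rest on three assumptions.

1. We work to first order in $m_u-m_d$, without photons.
2. The ω is stable in the isospin limit, with mass $M\equiv M_\omega$.
3. Below $s_{\rm in}=(M+M_\pi)^2$ the only states that contribute are $\pi\pi$ and ω, and the isovector pion form factor has no zero there.

The width of the ω is discussed in Sec. III D. Photons are included in the error estimate of Sec. IV.

## III. Calculation of the mixed correlator

### A. Closed form

Let $F_a(s)$ be the pion form factor of $J^a$. The two-pion contribution to $R_{ab}$ is $\frac14\sigma^3\,{\rm Re}(F_a^*F_b)$, with $\sigma=\sqrt{1-4M_\pi^2/s}$. We define $R_{\pi\pi}=\frac14\sigma^3|F_1|^2$ for $s\le1\ {\rm GeV}^2$, and set it to zero above.

For $4M_\pi^2<s<s_{\rm in}$ and $s\ne M^2$, both form factors obey

$$
F_a(s+i0)=e^{2i\delta(s)}F_a(s-i0)
$$

with the same $P$-wave phase shift δ. The ratio $F_0/F_1$ therefore has no two-pion cut, and its only singularity below $s_{\rm in}$ is the ω pole. It vanishes at $s=0$, because the pion carries no isoscalar charge. Hence [8,17]

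$$
\frac{F_0(s)}{F_1(s)}=s\left[\frac{\epsilon}{M^2-s}+n(s)\right],
\tag{7}
$$

where ε is real and $n(s)$ is real and analytic below $s_{\rm in}$. The residue ε is the mixing parameter measured in $e^+e^-\to\pi^+\pi^-$.

The ω state contributes to $R_{10}$ only at $s=M^2$. The perturbation is odd under $G$ parity and does not shift $M$ at first order, so this contribution is a multiple of $\delta(s-M^2)$. We can thus write $R_{10}=R^{\rho\omega}+R^{\rm rest}$, with

$$
R^{\rho\omega}(s)=\epsilon\,s\,R_{\pi\pi}(s)\,{\rm P}\frac1{M^2-s}+B\,\delta(s-M^2),
\tag{8}
$$

where P denotes the principal value. Below $s_{\rm in}$ the remainder is $R^{\rm rest}=s\,n\,R_{\pi\pi}$, which has no ω pole. Above $s_{\rm in}$ it also contains the heavier states.

Define $\Pi_{\pi\pi}(s)=\int ds'\,R_{\pi\pi}(s')/(s'-s)$, and define $\Pi^{\rho\omega}$ in the same way from $R^{\rho\omega}$. The identity

$$
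\frac{s'}{(M^2-s')(s'-s)}=\frac1{M^2-s}\left[\frac{M^2}{M^2-s'}+\frac{s}{s'-s}\right]
$$

gives

$$
\Pi^{\rho\omega}(s)=\epsilon\,\frac{s\,\Pi_{\pi\pi}(s)+b\,M^2\,\Pi_{\pi\pi}(0)}{M^2-s}.
\tag{9}
$$

Here $B$ has been traded for the dimensionless constant $b$ through

$$
\epsilon\,b\,M^2\Pi_{\pi\pi}(0)=B-\epsilon M^2\,{\rm Re}\,\Pi_{\pi\pi}(M^2).
$$

To compare with Ref. [3], use the currents as interpolating fields and divide Eq. (9) by the two diagonal propagators, $\Pi_{\pi\pi}(s)$ and $1/(M^2-s)$. Up to the normalization of the fields, the mixing amplitude is

$$
\Pi_{\rho\omega}(s)\propto\epsilon\left[s+b\,M^2\,\frac{\Pi_{\pi\pi}(0)}{\Pi_{\pi\pi}(s)}\right]
\;\longrightarrow\;\epsilon\,\big[s+b\,(M^2-s)\big].
\tag{10}
$$

The arrow denotes the limit of a narrow ρ degenerate with the ω. In that limit $b=1$ is a constant mixing amplitude, and $b=0$ has the node imposed in Ref. [3].

Equation (10) includes ππ rescattering to all orders. Apart from the measured quantities ε and $R_{\pi\pi}$, its momentum dependence is controlled by the single number $b$.

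### B. The constant $b$

Neither $e^+e^-$ nor τ data can fix $b$. Consider the first-order shift

$$
R_{10}\to R_{10}+\beta\,\delta(s-M^2),\qquad R_{00}\to R_{00}-2\beta\,\delta(s-M^2).
\tag{11}
$$

It changes $b$, but it leaves the $R$ ratio, the isovector spectral function and both pion form factors unchanged. Physically, it moves part of the photon coupling of the ω from $J^0$ to $J^1$. In particular, a fit to the pion form factor such as that of Ref. [3] says nothing about $b$.

The dispersive treatment of Refs. [9,10] fixes $b$ implicitly. Its mixing term, Eq. (4.3) of Ref. [10], reads in our normalization

$$
\epsilon\,s\,\frac{\Pi_{\pi\pi}(s)-\Pi_{\pi\pi}(0)}{M^2-s}.
$$

Up to an additive constant, this is Eq. (9) with $b=-1$. At space-like momenta it gives

$$
\hat\Pi^{\rho\omega}(Q^2)\Big|_{b=-1}
=-\frac{\epsilon}{6\pi^2}\,\frac{Q^2}{M^2+Q^2}\,\big[\Pi_{\pi\pi}(0)-\Pi_{\pi\pi}(-Q^2)\big].
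\tag{12}
$$

Since $\epsilon>0$ and $R_{\pi\pi}\ge0$, this has zero slope at the origin and is negative for all $Q^2>0$. The contribution to $g-2$ is an integral of $\hat\Pi$ with a positive kernel, so it is negative too, for any ρ line shape.

Ref. [10] observed a near cancellation between the $2\pi$ and $3\pi$ contributions to $g-2$. Equation (12) shows that this results from the choice $b=-1$, which unitarity does not require.

### C. Euclidean identity and sum rule

Multiplying Eq. (8) by $M^2-s$ removes $B$. In Eq. (2), a factor of $s$ acts as $\partial_t^2$. The correlators built from $R^{\rho\omega}$ and $R_{\pi\pi}$ therefore satisfy

$$
\boxed{\;(M^2-\partial_t^2)\,C^{\rho\omega}(t)=\epsilon\,\partial_t^2\,C_{\pi\pi}(t)\;}
\tag{13}
$$

for every $b$. This has three consequences.

**The mixing parameter from two-point functions.** Let $\langle\cdots\rangle_t$ be the average over $4M_\pi^2<s<s_{\rm in}$ with the positive weight $E^4R_{\pi\pi}e^{-Et}dE$. States above $s_{\rm in}$ contribute $O(e^{-\sqrt{s_{\rm in}}\,t})$ to the correlators. Up to these terms, Eqs. (7) and (8) give

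$$
\frac{(M^2-\partial_t^2)\,C_{10}(t)}{\partial_t^2C_{11}(t)}
=\epsilon+\big\langle(M^2-s)\,n(s)\big\rangle_t
=\epsilon+n(M^2)\,\big[M^2-\bar s(t)\big]+r(t),
\tag{14}
$$

where $\bar s=\langle s\rangle_t=\partial_t^4C_{11}/\partial_t^2C_{11}$. The mean value theorem bounds the last term:

$$
|r(t)|\le\max|n'|\;\big\langle(s-M^2)^2\big\rangle_t .
$$

Thus ε is the value at $\bar s=M^2$ of a nearly straight line built from two standard lattice correlators. The ρ may be unstable, and no scattering amplitude has to be extracted.

**The long-distance tail.** Equation (8) gives, for $t>t_1$,

$$
C^{\rho\omega}(t)=C^{\rho\omega}(t_1)\,e^{-M(t-t_1)}
+\frac{\epsilon}{12\pi^2}\int dE\,E^4R_{\pi\pi}\,e^{-Et_1}\,
\frac{e^{-E(t-t_1)}-e^{-M(t-t_1)}}{M^2-E^2}.
\tag{15}
$$

The last fraction is positive on both sides of $E=M$. Hence $e^{Mt}C^{\rho\omega}(t)$ increases with $t$, although the spectral function changes sign. One time slice determines the whole tail.

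**The sum rule.** Let $u$ be any smooth weight, and put

$$
\lambda_u=\frac{u(M^2)}{\Theta_{\rm int}(M^2)},\qquad
h_u(s)=\frac{s\,\big[u(s)-\lambda_u\Theta_{\rm int}(s)\big]}{M^2-s}.
\tag{16}
$$

The weight $u-\lambda_u\Theta_{\rm int}$ vanishes at $M^2$. It annihilates the delta function in Eq. (8) and makes the principal value an ordinary integral. Inserting it into Eq. (3) gives

$$
\boxed{\;A[u]=\lambda_u\,A[\Theta_{\rm int}]+2\epsilon\int ds\,K\,R_{\pi\pi}\,h_u+\Delta[u]\;}
\tag{17}
$$

with

$$
\Delta[u]=2\int ds\,K\,\big(u-\lambda_u\Theta_{\rm int}\big)R^{\rm rest}.
\tag{18}
$$

The first term of Eq. (17) is a precisely known lattice quantity, and the second follows from two-pion data. The constant $b$ has dropped out, and with it the ω-pole contribution of the three-pion channel, which has the largest error of the effects computed in Ref. [11] at order $m_u-m_d$.

A small phase of ε drops out as well. For a narrow ω it adds to $R_{10}$ only a term proportional to $\delta(s-M^2)$.

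### D. Finite width of the ω

For $\Gamma_\omega\ne0$ the two-pion channel contains the factor

$$
(M^2-s)\,{\rm Re}\frac1{M^2-s-iM\Gamma_\omega}\simeq1-\pi M\Gamma_\omega\,\delta(s-M^2).
\tag{19}
$$

In that channel alone, the second term of Eq. (17) is lowered by $2\pi\epsilon M\Gamma_\omega\,(KR_{\pi\pi}h_u)|_{s=M^2}$. This is a relative correction of order $\Gamma_\omega/\Gamma_\rho$.

In the sum over channels the correction is only of order $\Gamma_\omega/M$, as the following power counting shows. The mixed polarization function has the form

$$
\frac{X(s)}{M^2-s-iM\Gamma_\omega}+Y(s),
$$

where $X$ and $Y$ are irreducible with respect to the ω. Each $A[u]$ is a contour integral of this function around the cut. Our weights are analytic for ${\rm Re}\,s>0$, so the contour can be kept at a distance of order $M^2$ from the resonances. There $X$ and $Y$ have no resonant enhancement, and the width changes the integrand by a relative amount of order $\Gamma_\omega/M$. The zero-width form of Eq. (17) is therefore the appropriate one for the inclusive correlator.

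## IV. The effect of ρ–ω mixing on the vacuum polarization

All values of $A$ and $\Delta$ are in units of $10^{-10}$. We use $M=0.7827$ GeV and the three weights

$$
u_a=1,\qquad u_0=\frac1{\hat K},\qquad u_M=\frac{s}{(s+M^2)\hat K}.
$$

By Eq. (4) they give $a_\mu^{\rm mix}$, the slope of $\hat\Pi$ at the origin, and $\hat\Pi(M^2)$.

### A. Window and two-pion terms

The lattice result for strong isospin breaking in the intermediate window is $0.52(4)$ [11,13]. The whole electromagnetic correction to that window is $-0.09(6)$. We add an error of $0.05$ for its mixed-isospin share, so that $A[\Theta_{\rm int}]=0.52(4)(5)$.

Table I lists the kernels. The integrand of Eq. (5) is smooth, and the trapezoidal rule with a step of 0.1 fm is sufficient. At $s=M^2$ we use $h_u=M^2(\lambda_u\Theta_{\rm int}'-u')$.

**Table I.** Kernels entering the sum rule.

| $\sqrt s$ [GeV] | $\hat K$ | $\Theta_{\rm SD}$ | $\Theta_{\rm int}$ | $h_a$ | $h_0$ | $h_M$ |
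|---|---|---|---|---|---|---|
| 0.3 | 0.656 | 0.0012 | 0.0289 | 0.158 | 0.247 | 0.026 |
| 0.4 | 0.739 | 0.0036 | 0.0702 | 0.283 | 0.399 | 0.059 |
| 0.5 | 0.794 | 0.0081 | 0.1308 | 0.435 | 0.578 | 0.107 |
| 0.6 | 0.833 | 0.0155 | 0.2053 | 0.598 | 0.771 | 0.163 |
| 0.7 | 0.861 | 0.0261 | 0.2865 | 0.759 | 0.959 | 0.221 |
| $M$ | 0.879 | 0.0376 | 0.3537 | 0.880 | 1.100 | 0.266 |
| 0.9 | 0.899 | 0.0579 | 0.4419 | 1.024 | 1.267 | 0.317 |
| 1.0 | 0.912 | 0.0791 | 0.5062 | 1.114 | 1.373 | 0.346 |

The functions $h_u$ are smooth, and can be expressed through weights whose two-pion integrals are published:

$$
\begin{aligned}
h_a&\simeq0.11+2.70\,\Theta_{\rm int}-4.8\,\Theta_{\rm SD},\\
h_0&\simeq0.195+3.21\,\Theta_{\rm int}-6.0\,\Theta_{\rm SD},\\
h_M&\simeq0.89\,\Theta_{\rm int}-1.3\,\Theta_{\rm SD}.
\end{aligned}
\tag{20}
$$

These forms reproduce Table I within 0.015 between 0.4 and 0.9 GeV, and within 0.04 at the ends.

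From Ref. [8] we take $\epsilon=1.97(3)\times10^{-3}$ and the two-pion integrals, subtracting their mixing and final-state-radiation parts:

$$
\int ds\,KR_{\pi\pi}\,\{1,\ \Theta_{\rm int},\ \Theta_{\rm SD}\}=\{486.7,\ 136.4,\ 13.5\}.
\tag{21}
$$

Then $\int ds\,KR_{\pi\pi}h_u=357$, $452$ and $104$ for the three weights. The two-pion terms in Eq. (17) are $1.41$, $1.78$ and $0.41$.

The first of these can be checked against the full dispersive fits of Ref. [8].

- With a phase of $4.5^\circ$ in ε, those fits give a mixing contribution of $3.68$ in total and $0.83$ in the window. Our combination is $3.68-0.83/0.3537=1.33$.
- With no phase they give $4.37$ and $1.06$. After rescaling their $\epsilon=2.02\times10^{-3}$ to the value above, the combination is $1.34$.

The phase indeed drops out. Restoring the term removed by Eq. (19), which is $0.10$ for $\Gamma_\omega=8.7$ MeV and $R_{\pi\pi}(M^2)\simeq9$, gives $1.43$. This agrees with $1.41$.

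We assign an error of 12% to the two-pion terms, which is the quadratic sum of five estimates:

- 7% for the background $n(s)$, the effect of a constant $n=\epsilon/{\rm GeV}^2$;
- 7% for radiative channels, the size of the phase of ε in radians;
- 5% for the ω width, allowing for its rapid growth with energy;
- 4% for the experimental input;
- 2% for Eq. (20).

### B. Heavier states

We estimate the rest of Δ in two independent ways.

The first takes over the treatment of Ref. [11] unchanged. That work gives three relevant entries in the (SD, int, LD) windows:

- the kaon-mass effect, $(0.03,\,0.19,\,0.13)$;
- an allowance for the φ residue, $\pm(0.08,\,0.47,\,0.36)$;
- a generic 1% allowance for the other channels, $\pm(0.49,\,0.55,\,0.12)$.

Each allowance is treated as fully correlated between the windows. Above 1 GeV the weights are well represented by

$$
u_0\simeq\Theta_{\rm SD}+1.04\,\Theta_{\rm int}+1.18\,\Theta_{\rm LD},\qquad
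u_M\simeq\Theta_{\rm SD}+0.85\,\Theta_{\rm int}+0.41\,\Theta_{\rm LD},
$$

while $u_a$ is the sum of the three windows. Equation (18) then gives the entries of Table II. For $a_\mu^{\rm mix}$ the sum rule reduces the two allowances from $0.90$ and $1.16$ to $0.43$ and $0.39$.

**Table II.** Terms of Eq. (17), with errors added in quadrature.

| $u$ | $\lambda_u$ | window | two-pion | kaon mass | φ residue | other | $A[u]$ |
|---|---|---|---|---|---|---|---|
| $u_a$ | 2.827 | 1.47(18) | 1.41(17) | −0.18(17) | ±0.43 | ±0.39 | 2.70(65) |
| $u_0$ | 3.215 | 1.67(21) | 1.78(21) | −0.23(21) | ±0.52 | ±0.56 | 3.22(85) |
| $u_M$ | 1.608 | 0.84(10) | 0.41(5) | −0.06(5) | ±0.13 | ±0.12 | 1.19(22) |

The second estimate uses flavor SU(3). Ref. [12] applies this symmetry to the dominant part of $a_\mu^{\rm mix}$, whereas we need it only for the remainder.

At first order in the octet masses $m_c$, the correlator of octet currents changes by a term proportional to $d_{abc}m_c$. With $m_3=m_u-m_d$ and $m_8=-2(m_s-\hat m)/\sqrt3$, this gives

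$$
2R_{10}=\frac{R_{11}-3R_{00}}{2\mathcal R}
\simeq\frac1{\mathcal R}\Big(\frac13R_{11}-\frac32R_s\Big),
\qquad \mathcal R=\frac{m_s-\hat m}{m_d-m_u}.
\tag{22}
$$

Here $R_s$ is the connected strange-quark term, and the second form uses the OZI rule $R_{00}=R_{11}/9+R_s$. We take $\mathcal R=35.9$, as quoted in Ref. [8]. At large $N_C$ the relation holds for each multiplet, so it can be applied after the ground states have been removed.

The inputs are the following pairs of (total, intermediate-window) values.

- The isovector contribution is $(571.5,\,179.0)$, which is $9/10$ of the data-driven light-quark connected results [21]. Removing the two-pion part without mixing, $(490.9,\,137.5)$, leaves $(80.6,\,41.5)$.
- The strange contribution is $(53.4,\,27.2)$ [13]. The φ pole gives $m_\mu^2\hat K\Gamma_{ee}/(\pi M_\phi^3)=39.0$ for $\Gamma_{ee}=1.27$ keV, and $\Theta_{\rm int}(M_\phi^2)=0.517$. Removing it leaves $(14.4,\,7.0)$.

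With the weight $1-2.827\,\Theta_{\rm int}$ the two remainders become $-36.7$ and $-5.4$. Hence

$$
\Delta[1]=-0.34+0.23=-0.11(34),
\tag{23}
$$

where the error is taken to be the full size of the larger term. This agrees with the first estimate, $-0.18(61)$. As a test, Eq. (22) applied to the whole intermediate window gives $0.53$, compared with the lattice value $0.52(4)$.

### C. Results

With the allowances of Ref. [11], Table II and Eq. (4) give the momentum dependence

$$
\frac{\hat\Pi(Q^2)}{Q^2}=
\begin{cases}
4.1(1.1)\times10^{-4}\ {\rm GeV}^{-2}, & Q^2=0,\\[2pt]
1.50(28)\times10^{-4}\ {\rm GeV}^{-2}, & Q^2=M_\omega^2,
\end{cases}
\tag{24}
$$

and

$$
a_\mu^{\rm mix}=2.70(65)\times10^{-10}.
\tag{25}
$$

Using Eq. (23) for the heavier states instead gives

$$
a_\mu^{\rm mix}=2.8(4)\times10^{-10}.
\tag{26}
$$

These values include the electromagnetic part of the mixed correlator, which is expected to be small [8,11]. With that qualification they can be compared with the earlier results for strong isospin breaking.

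Equation (25) makes the same assumptions about the heavier states as Ref. [11], and its error is 2.5 times smaller. Its error is also about half that of the direct lattice calculation [13], from which we use only the window. Equation (26) relies on SU(3), as Ref. [12] does, and halves the error of that work. The central values agree with all three.

Finally, consider the choice $b=-1$. It has $A[u_0]=0$ by Eq. (12). Applying Eq. (17) to $R^{\rho\omega}$ alone then gives $-1.78/3.215=-0.55$ for the intermediate window, and $-0.16$ for the total. The channel sum of Ref. [11] is higher, mainly because a smaller ε is fitted in the three-pion channel. To reach the lattice window with $b=-1$, the heavier states would have to contribute $1.07$, twice the entire effect.

We do not quote a value of $b$ itself. It is strongly correlated with the contribution of the heavier states to the window, and most of this correlated uncertainty cancels in Eqs. (24)–(26).

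## V. Summary

At first order in isospin breaking and for a narrow ω, the ρ–ω part of the isoscalar–isovector correlator is given by Eq. (9). Its momentum dependence is fixed by the measured two-pion spectrum, the mixing parameter and one constant. That constant is invisible in $e^+e^-$ and τ data, and the value implicit in the present dispersive treatment makes the ρ–ω contribution to $g-2$ negative.

The constant is absent from the Euclidean identity (13). This identity relates the mixing parameter to lattice two-point functions, fixes the long-distance tail of the correlator, and leads to the sum rule (17). With published inputs, the sum rule gives the space-like values (24) and $a_\mu^{\rm mix}=2.70(65)\times10^{-10}$. This error is smaller than that of any earlier determination at the physical point known to us.

The identities follow from the three assumptions of Sec. II. The numerical errors are estimates and not bounds, and they are dominated by the states above 1 GeV. Matching Eq. (15) to lattice data at a later time would suppress those states exponentially.
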